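\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Def}{Def}
\newcommand{\bH}{{\bf H}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bF}{{\bf F}}
\newcommand{\tf}{\tilde{\bf f}}
\newcommand{\tE}{\widetilde E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[An energy method for transmission problems on manifolds]{An energy method for Navier-Stokes and Darcy-Forchheimer-Brinkman transmission problems with Lipschitz interfaces on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohr, Mikhailov and Wendland proved that the transmission problem coupling the Navier-Stokes and Darcy-Forchheimer-Brinkman systems across a Lipschitz interface, on a compact Riemannian manifold of dimension two or three, is well-posed for small data, with velocities in $H^{s+\frac12}$ for any $s\in(0,1)$. We give a short proof of this theorem, for the whole range of $s$, without layer potentials. The fractional regularity follows from one energy inequality for a group of divergence-preserving local translations. The proof also applies to manifolds with Killing fields.
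\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth, compact, connected Riemannian manifold $M$ without boundary, of dimension $m\ge2$, which a Lipschitz interface divides into two domains $\Omega_+$ and $\Omega_-$. Write $\nabla$ for the Levi-Civita connection, $\Def\bu$ for the symmetric part of $\nabla\bu$, $\delta=d^*=-{\rm div}$, and ${\bf L}=2\Def^*\Def$. A steady flow through a porous medium in $\Omega_+$ is modelled by the {\it generalized Darcy-Forchheimer-Brinkman system}
\begin{equation}\label{DFB}
{\bf L}\bu+V\bu+k|\bu|\bu+\beta\nabla_\bu\bu+d\pi={\bf f},\quad\delta\bu=0,
\end{equation}
where $V$ is a non-negative tensor field and $k,\beta$ are constants. The free flow in $\Omega_-$ obeys the {\it Navier-Stokes system}
\begin{equation}\label{NS}
{\bf L}\bu+\nabla_\bu\bu+d\pi={\bf f},\quad\delta\bu=0.
\end{equation}
Their linear parts are the {\it generalized Brinkman} and {\it Stokes systems}.

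On Lipschitz domains such systems have mostly been studied through layer potentials. Fabes, Kenig and Verchota \cite{FKV} treated the Dirichlet problem for the Stokes system in $\R^m$, and Mitrea and Wright \cite{MW} treated its transmission problem. Mitrea and Taylor \cite{MT} and Dindo\v s and Mitrea \cite{DM} developed the theory on manifolds. Kohr, Mikhailov and Wendland \cite[Theorem 5.2]{KMW} coupled \eqref{DFB} with \eqref{NS} for $m\in\{2,3\}$. They showed that small data give a unique small solution with velocities in $H^{s+\frac12}(\Omega_\pm)$, for every $s\in(0,1)$. Their proof uses the fundamental solution of the Stokes system on $M$, singular integrals on Lipschitz surfaces, the Fredholm theory of the double-layer operator in $L^2$ and $H^1$ of the interface, and the well-posedness of the Dirichlet problem from \cite{DM}.

Variational methods were later applied to such systems with $L^\infty$ coefficients by Kohr and Wendland \cite{KW1,KW2} on manifolds, and by Kohr, Mikhailov and Wendland \cite{KMW2} in $\R^m$. They work with first order Sobolev spaces, which corresponds to $s=\frac12$. We do not know of an earlier proof of \cite[Theorem 5.2]{KMW} for all $s\in(0,1)$ that avoids potential theory.

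The closest predecessor of our method is the work of Savar\'e \cite{Sa}. He obtained optimal fractional regularity in Lipschitz domains by comparing the energy of a solution with the energies of its local translates in a cone of directions, and then using Besov spaces and interpolation. For transmission problems, difference quotients were combined with monotonicity of the coefficients by Ebmeyer, Frehse and Kassmann \cite{EFK} and by Knees \cite{Kn}. Borthagaray, Li and Nochetto \cite{BLN} localized the translations by composing with diffeomorphisms. The Piola transform is the classical way to preserve incompressibility under a diffeomorphism (see, e.g., \cite{ANS}).

Our aim is a short proof of \cite[Theorem 5.2]{KMW} built on these ideas. We take as local translations the Piola transforms $T_\tau$ along a flow. They preserve incompressibility, so the pressure does not enter the regularity proof. They also form a group, so that
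\[
2(I-T_\tau)-(I-T_{2\tau})=(I-T_\tau)^2 .
\]
This identity, familiar from Marchaud's inequality \cite{Ma}, turns the energy inequality directly into $H^{1+\sigma}$-regularity when $1<4^\sigma<2$ (see Theorem \ref{reg}). The threshold $\sigma=\frac12$ arises as in Kato's theorem on fractional powers of accretive operators \cite{Ka}, which suggested the argument but is not used in it. The usual variational method then solves the linear problem for $s\ge\frac12$, and transposition solves it for $s<\frac12$ (see Theorem \ref{linear}). The final contraction argument (see Theorem \ref{main}) is the same as in \cite{KMW}. The only facts about Lipschitz domains that we quote are the trace and extension properties of Sobolev spaces which are already needed to formulate the problem.

\section{Preliminaries}

Let $\Omega_+=\Omega\subset M$ be a Lipschitz domain with outward unit normal $\nu$, and let $\Omega_-=M\setminus\overline\Omega$ be non-empty. In \cite{KMW} both domains are connected; we only use that $M$ is connected. We identify vector fields with one forms, and write $g=\det(g_{j\ell})$ in local coordinates. Throughout,
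\[
\mu>0,\qquad s\in(0,1),\qquad \sigma:=s-\tfrac12\in\left(-\tfrac12,\tfrac12\right).
\]

\subsection{Sobolev spaces, traces and extensions}

For $q\in\R$, let $H^q(M)$ be the $L^2$-based Sobolev space, with norm $\|\cdot\|_q$. The space $H^q(\Omega_\pm)$ consists of the restrictions of its elements, and $\widetilde H^q(\Omega_\pm)$ of its elements supported in $\overline\Omega_\pm$. Spaces of vector fields are denoted by $\bH^q$, and $\bH^1_\delta(M):=\{\bv\in\bH^1(M):\delta\bv=0\}$. The pairing that extends the inner product of $L^2(S)$ is $\langle\cdot,\cdot\rangle_S$, and we omit the subscript when $S=M$.

For $|\sigma|<\frac12$ we use the following standard facts. They are local, and apply componentwise to tensor fields.
\begin{itemize}
\item[(S1)] The traces $\gamma:H^{1+\sigma}(M)\to H^{\frac12+\sigma}(\pO)$ and $\gamma_\pm:H^{1+\sigma}(\Omega_\pm)\to H^{\frac12+\sigma}(\pO)$ are bounded \cite[Lemma 3.6]{Co}. The operator $\gamma$ has a bounded linear right inverse $\gamma^{-1}$, given by a Whitney type extension \cite[Chapters V--VII]{JW}.
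\item[(S2)] If $f\in H^{1+\sigma}(\Omega_\pm)$ and $\gamma_\pm f=0$, then the extension of $f$ by zero lies in the closure of $C_0^\infty(\Omega_\pm)$ in $H^{1+\sigma}(M)$ \cite[Theorems 2.7, 2.9]{Mi}.
\item[(S3)] The restriction $\widetilde H^\sigma(\Omega_\pm)\to H^\sigma(\Omega_\pm)$ is an isomorphism. Its inverse $\tE_\pm$ acts on square integrable functions as extension by zero \cite[Theorems 2.10(i), 2.16]{Mi}.
\end{itemize}
By (S3), multiplication by the characteristic function of $\Omega_\pm$ defines a bounded operator $\chi_\pm f:=\tE_\pm(f|_{\Omega_\pm})$ on $H^\sigma(M)$. Since smooth functions are dense,
\begin{equation}\label{chi}
\chi_++\chi_-=I,\qquad\langle\chi_\pm f,h\rangle=\langle f,\chi_\pm h\rangle,\quad f\in H^\sigma(M),\ h\in H^{-\sigma}(M).
\end{equation}

Let $H^q_*(M):=\{f\in H^q(M):\langle f,1\rangle=0\}$. Its dual is $H_*^{-q}(M)$. The Laplacian on the closed connected manifold $M$ has the bounded symmetric inverse
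\[
G:=(\delta d)^{-1}:H^q_*(M)\to H^{q+2}_*(M),\quad q\in\R .
\]

\subsection{The deformation operator and the coefficients}

Integration by parts gives $2\|\Def\bv\|_0^2=\|\nabla\bv\|_0^2+\|\delta\bv\|_0^2-\langle{\rm Ric}\,\bv,\bv\rangle$, and hence the Korn inequality
\begin{equation}\label{Korn}
\|\bv\|_1\le C\left(\|\Def\bv\|_0+\|\bv\|_0\right),\quad\bv\in\bH^1(M).
\end{equation}
A field $\bw\in\bH^1(M)$ with $\Def\bw=0$ is a {\it Killing field}. It is smooth, since ${\bf L}$ is elliptic.

\begin{assumption}\label{A}
$V$ and ${\mathcal P}$ are symmetric, non-negative $L^\infty$ fields of endomorphisms of $TM$, defined on $M$ and on $\pO$, respectively. The only Killing field $\bw$ with $\langle V\bw,\bw\rangle_{\Omega_+}=\langle{\mathcal P}\gamma\bw,\gamma\bw\rangle_\pO=0$ is $\bw={\bf 0}$.
\end{assumption}

In \cite{KMW} the manifold has no non-trivial Killing fields at all, and ${\mathcal P}$ is moreover uniformly positive. Thus the hypotheses of \cite{KMW} imply Assumption \ref{A} (see also Remark \ref{sphere}).

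\subsection{The conormal derivative}

Put $V_+=V$ and $V_-=0$. Given $\bu_\pm\in\bH^{1+\sigma}(\Omega_\pm)$, $\pi_\pm\in H^\sigma(\Omega_\pm)$ and $\tf_\pm\in\widetilde\bH^{\sigma-1}(\Omega_\pm)$, define ${\bf R}_\pm\in\bH^{\sigma-1}(M)$ by
\begin{equation}\label{R}
\langle{\bf R}_\pm,\bw\rangle:=2\langle\tE_\pm\Def\bu_\pm,\Def\bw\rangle+\langle V_\pm\bu_\pm,\bw\rangle_{\Omega_\pm}+\langle\tE_\pm\pi_\pm,\delta\bw\rangle-\langle\tf_\pm,\bw\rangle
\end{equation}
for $\bw\in\bH^{1-\sigma}(M)$. This distribution vanishes in $\Omega_\mp$. It vanishes in $\Omega_\pm$ exactly when $({\bf L}+V_\pm)\bu_\pm+d\pi_\pm=\tf_\pm$ there. In that case it annihilates the kernel of $\gamma$, by (S2). Then, by (S1), there is a unique ${\bf t}^\pm(\bu_\pm,\pi_\pm;\tf_\pm)\in\bH^{s-1}(\pO)$ such that
\begin{equation}\label{Green}
\pm\big\langle{\bf t}^\pm(\bu_\pm,\pi_\pm;\tf_\pm),\gamma\bw\big\rangle_\pO=\langle{\bf R}_\pm,\bw\rangle,\quad\forall\ \bw\in\bH^{1-\sigma}(M).
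\end{equation}
These are the {\it generalized conormal derivatives} ${\bf t}^+_V$ and ${\bf t}^-_0$ of \cite[Definition 2.4]{KMW}.

\section{Regularity for the Stokes system with piecewise constant viscosity}

Let $a=1$ on $\Omega_+$ and $a=\mu$ on $M\setminus\Omega_+$. By \eqref{Korn}, the form
\[
\fa(\bu,\bv):=2\langle a\Def\bu,\Def\bv\rangle+\langle\bu,\bv\rangle
\]
is an equivalent inner product on $\bH^1(M)$.

\subsection{Divergence-preserving local translations}

Let $Q_n:=(-n,n)^m$. {\it Every point of $M$ is the centre of a smooth chart onto $Q_3$ in which $a$ is non-decreasing in each coordinate.} Indeed, $a$ is locally constant away from $\pO$. Near a point of $\pO$ we have $\Omega_+=\{y^m>\varphi(y')\}$ in smooth coordinates centred at that point, where $\varphi$ has a Lipschitz constant $K$. The function $y^m-\varphi(y')$ increases in all directions of the open cone $\{\xi:\xi^m>K|\xi'|\}$. Choose a basis of short vectors in this cone if $\mu\le1$, and in the opposite cone if $\mu>1$. The linear coordinates with respect to this basis have the required property.

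Fix such a chart, an index $j\in\{1,\dots,m\}$, and $0\le\omega\in C_0^\infty(Q_3)$ with $\omega=1$ on $Q_2$. Let $\phi_\tau$ be the flow on $M$ of the smooth field $X=\omega\partial_j$. For $\tau\ge0$ it moves points only forward along the $x^j$-lines, so
\begin{equation}\label{mono}
a\le a\circ\phi_\tau,\quad\tau\ge0.
\end{equation}
Let $J_\tau$ be the Jacobian of $\phi_\tau$ with respect to the Riemannian volume, and define the Piola transforms
\[
(T_\tau\bv)(x):=J_\tau(x)\,\big(D\phi_\tau(x)\big)^{-1}\bv(\phi_\tau(x)).
\]
By the chain rule they form a strongly continuous group on $\bH^0(M)$ and on $\bH^1(M)$. For $x\in Q_1$ and $0\le\tau\le1$ we have $\phi_\tau(x)=x+\tau e_j$, and therefore
\begin{equation}\label{shift}
\big(\sqrt g\,(T_\tau\bv)^\ell\big)(x)=\big(\sqrt g\,v^\ell\big)(x+\tau e_j),\quad\ell=1,\dots,m.
\end{equation}

\begin{lem}\label{Piola}
The operators $T_\tau$ preserve $\bH^1_\delta(M)$. There is a constant $C_0$ such that, for all $\bv\in\bH^1(M)$ and $0\le\tau\le1$,
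\begin{gather}
\|\bv-T_\tau\bv\|_1\le C_0\|\bv\|_1,\qquad\|\bv-T_\tau\bv\|_0\le C_0\tau\|\bv\|_1,\label{T1}\\
\fa(T_\tau\bv,T_\tau\bv)\le\fa(\bv,\bv)+C_0\tau\|\bv\|_1^2.\label{T2}
\end{gather}
\end{lem}

\begin{proof}
A change of variables gives $\langle T_\tau\bv,d(f\circ\phi_\tau)\rangle=\langle\bv,df\rangle$ for $f\in C^\infty(M)$. This proves the first assertion. The operators $T_\tau$, $0\le\tau\le1$, are uniformly bounded on $\bH^0(M)$ and $\bH^1(M)$, and $\frac{d}{d\tau}T_\tau\bv=T_\tau\big([X,\bv]+({\rm div}X)\bv\big)$ for smooth $\bv$. This gives \eqref{T1}.

By \eqref{mono} and the substitution $y=\phi_\tau(x)$,
\begin{align*}
\fa(T_\tau\bv,T_\tau\bv)&\le\int_M\big(2(a\circ\phi_\tau)|\Def T_\tau\bv|^2+|T_\tau\bv|^2\big)\,d{\rm Vol}_x\\
&=\int_M\big(a\,q_\tau(\bv,\nabla\bv)+\tilde q_\tau(\bv)\big)\,d{\rm Vol}_y .
\end{align*}
Here $q_\tau$ and $\tilde q_\tau$ are pointwise quadratic forms whose coefficients are built from the metric and the flow only, and so are smooth in $(\tau,y)$. Hence the last integral differs by at most $C\tau\|\bv\|_1^2$ from its value at $\tau=0$, which is $\fa(\bv,\bv)$.
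\end{proof}

\subsection{The regularity result}

\begin{thm}\label{reg}
Let $0<\sigma<\frac12$ and $\bF\in\bH^{\sigma-1}(M)$. If $\bu\in\bH^1_\delta(M)$ satisfies
\begin{equation}\label{var}
\fa(\bu,\bv)=\langle\bF,\bv\rangle,\quad\forall\ \bv\in\bH^1_\delta(M),
\end{equation}
then $\bu\in\bH^{1+\sigma}(M)$.
\end{thm}

\begin{proof}
Fix a chart and an index $j$ as above. All constants below are independent of $\tau\in(0,1]$.

\smallskip
$\bullet$ {\bf The right hand side.}
Let $\{{\bf w}_n\}$ be an $L^2$-orthonormal basis of one forms with $(I+d\delta+\delta d){\bf w}_n=\lambda_n^2{\bf w}_n$, $\lambda_n\ge1$. Then $\|\bw\|_q^2$ is equivalent to $\sum_n\lambda_n^{2q}\langle\bw,{\bf w}_n\rangle^2$. Put
\[
\kappa(\tau)^2:=\sum_n\min\{\tau,\lambda_n^{-1}\}^2\langle\bF,{\bf w}_n\rangle^2
\]
(a form of Peetre's $K$-functional). Termwise integration gives
\begin{equation}\label{kappa}
\int_0^\infty\kappa(\tau)^2\frac{d\tau}{\tau^{1+2\sigma}}=\frac1{2\sigma(1-\sigma)}\sum_n\lambda_n^{2\sigma-2}\langle\bF,{\bf w}_n\rangle^2<\infty .
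\end{equation}
By the Cauchy-Schwarz inequality, $|\langle\bF,\bw\rangle|\le C\kappa(\tau)\big(\tau^{-1}\|\bw\|_0+\|\bw\|_1\big)$. Thus \eqref{T1} yields
\begin{equation}\label{F}
|\langle\bF,(I-T_\tau)\bv\rangle|\le C\kappa(\tau)\|\bv\|_1,\quad\bv\in\bH^1(M).
\end{equation}

$\bullet$ {\bf The energy inequality.}
Consider the continuous function
\[
\psi(\tau):=2\langle\bF,\bu-T_\tau\bu\rangle+C_0\tau\|\bu\|_1^2,\quad0\le\tau\le1.
\]
By Lemma \ref{Piola} we may take $\bv=\bu-T_\tau\bu$ in \eqref{var}. Together with \eqref{T2} this gives, for some $c>0$,
\begin{align}
c\|\bu-T_\tau\bu\|_1^2&\le\fa(\bu-T_\tau\bu,\bu-T_\tau\bu)\nonumber\\
&=2\fa(\bu,\bu-T_\tau\bu)+\fa(T_\tau\bu,T_\tau\bu)-\fa(\bu,\bu)\le\psi(\tau).\label{energy}
\end{align}
In particular, $\psi\ge0$. For $\tau\le\frac12$, the group law, \eqref{F} and \eqref{energy} imply
\[
2\psi(\tau)-\psi(2\tau)=2\big\langle\bF,(I-T_\tau)^2\bu\big\rangle\le C\kappa(\tau)\psi(\tau)^{1/2}.
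\]
Since $\sigma<\frac12$, we can write $2=4^\sigma+2\varepsilon$ with $\varepsilon>0$. The right hand side is at most $\varepsilon\psi(\tau)+C'\kappa(\tau)^2$, so
\[
(4^\sigma+\varepsilon)\psi(\tau)\le\psi(2\tau)+C'\kappa(\tau)^2 .
\]
Integrate against $\tau^{-1-2\sigma}d\tau$ over $(\tau_0,\frac12)$, where $0<\tau_0<\frac14$. The term $\psi(2\tau)$ contributes $4^\sigma\int_{2\tau_0}^1\psi(\tau)\tau^{-1-2\sigma}d\tau$. As $\psi\ge0$, we are left with
\[
\varepsilon\int_{\tau_0}^{1/2}\psi(\tau)\frac{d\tau}{\tau^{1+2\sigma}}\le4^\sigma\int_{1/2}^1\psi(\tau)\frac{d\tau}{\tau^{1+2\sigma}}+C'\int_0^\infty\kappa(\tau)^2\frac{d\tau}{\tau^{1+2\sigma}} .
\]
Let $\tau_0\to0$. By \eqref{kappa} and \eqref{energy},
\begin{equation}\label{finite}
\int_0^{1/2}\|\bu-T_\tau\bu\|_1^2\frac{d\tau}{\tau^{1+2\sigma}}<\infty .
\end{equation}

$\bullet$ {\bf Return to the Sobolev norm.}
Let $\varrho\in C_0^\infty(Q_1)$ and $f:=\varrho\sqrt g\,u^\ell\in H^1(\R^m)$. By \eqref{shift} and the smoothness of $\varrho$,
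\[
\|f(\cdot+\tau e_j)-f\|_{H^1(\R^m)}\le C\|\bu-T_\tau\bu\|_1+C\tau\|\bu\|_1,\quad 0<\tau\le\tfrac12 .
\]
For larger $\tau$ the left hand side is at most $2\|f\|_{H^1(\R^m)}$. Hence Plancherel's theorem and \eqref{finite} give, with some $c_\sigma>0$,
\[
c_\sigma\int_{\R^m}|\xi_j|^{2\sigma}(1+|\xi|^2)|\hat f(\xi)|^2d\xi=\int_0^\infty\|f(\cdot+\tau e_j)-f\|^2_{H^1(\R^m)}\frac{d\tau}{\tau^{1+2\sigma}}<\infty .
\]
This holds for each $j$, so $f\in H^{1+\sigma}(\R^m)$. The centre of the chart was arbitrary and $M$ is compact. Therefore $\bu\in\bH^{1+\sigma}(M)$.
\end{proof}

\section{The transmission problem for the Stokes and Brinkman systems}

The spaces of solutions and of data are those of \cite{KMW}:
\begin{align*}
{\mathcal X}_s&:=\big(\bH^{s+\frac12}(\Omega_+)\times H_*^{s-\frac12}(\Omega_+)\big)\times\big(\bH^{s+\frac12}(\Omega_-)\times H^{s-\frac12}(\Omega_-)\big),\\
{\mathcal Y}_s&:=\widetilde\bH^{s-\frac32}(\Omega_+)\times\widetilde\bH^{s-\frac32}(\Omega_-)\times\bH^s_\nu(\pO)\times\bH^{s-1}(\pO).
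\end{align*}
The subscripts $*$ and $\nu$ impose the conditions $\langle\tE_+\pi_+,1\rangle=0$ and $\langle{\bf h},\nu\rangle_\pO=0$, respectively. Products of spaces carry the sum of the norms. For $(\tf_+,\tf_-,{\bf h},{\bf r})\in{\mathcal Y}_s$ we consider the problem
\begin{equation}\label{LP}
\left\{\begin{array}{ll}
({\bf L}+V_\pm)\bu_\pm+d\pi_\pm=\tf_\pm|_{\Omega_\pm},\quad\delta\bu_\pm=0&\mbox{in }\Omega_\pm,\\
\mu\gamma_+\bu_+-\gamma_-\bu_-={\bf h}&\mbox{on }\pO,\\
{\bf t}^+(\bu_+,\pi_+;\tf_+)-{\bf t}^-(\bu_-,\pi_-;\tf_-)+{\mathcal P}\gamma_+\bu_+={\bf r}&\mbox{on }\pO.
\end{array}\right.
\end{equation}
We will rewrite it as a single system on $M$.

\subsection{An isomorphism on the whole manifold}

On $H^\sigma(M)$ we understand multiplication by $a$ as $\chi_++\mu\chi_-$. By (S1) and (S3), the form
\[
\fb(\bu,\bv):=2\langle a\Def\bu,\Def\bv\rangle+\langle V\bu,\bv\rangle_{\Omega_+}+\langle{\mathcal P}\gamma\bu,\gamma\bv\rangle_\pO
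\]
is bounded on $\bH^{1+\sigma}(M)\times\bH^{1-\sigma}(M)$. By \eqref{chi} it is symmetric. Define $B\bu\in\bH^{\sigma-1}(M)$ by $\langle B\bu,\bv\rangle=\fb(\bu,\bv)$.

\begin{lem}\label{iso}
Let Assumption $\ref{A}$ hold and $|\sigma|<\frac12$. Then
\[
{\mathcal B}_\sigma:\bH^{1+\sigma}(M)\times H^\sigma_*(M)\to\bH^{\sigma-1}(M)\times H^\sigma_*(M),\quad(\bu,\pi)\mapsto(B\bu+d\pi,\delta\bu),
\]
is an isomorphism.
\end{lem}

\begin{proof}
The form $\fb$ is coercive on $\bH^1(M)$. Otherwise there would be fields $\bv_n$ with $\|\bv_n\|_1=1$ and $\fb(\bv_n,\bv_n)\to0$. A subsequence would converge in $\bH^0(M)$ by compactness, and then in $\bH^1(M)$ by \eqref{Korn}. Its limit would violate Assumption \ref{A}.

Let $\sigma\ge0$. If ${\mathcal B}_\sigma(\bu,\pi)=0$, then testing with $\bu$ gives $\fb(\bu,\bu)=0$. Hence $\bu={\bf 0}$, $d\pi=0$ and $\pi=0$. Next we solve ${\mathcal B}_\sigma(\bu,\pi)=(\bF,\rho)$. After subtracting ${\mathcal B}_\sigma(dG\rho,0)$ we may assume that $\rho=0$. The Riesz theorem gives $\bu\in\bH^1_\delta(M)$ with $\fb(\bu,\bv)=\langle\bF,\bv\rangle$ for all $\bv\in\bH^1_\delta(M)$, that is,
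\[
\fa(\bu,\bv)=\langle\bF,\bv\rangle+\langle\bu,\bv\rangle-\langle V\bu,\bv\rangle_{\Omega_+}-\langle{\mathcal P}\gamma\bu,\gamma\bv\rangle_\pO .
\]
By (S1), the right hand side is a bounded functional of $\bv\in\bH^{1-\sigma}(M)$. Thus $\bu\in\bH^{1+\sigma}(M)$, by Theorem \ref{reg} if $\sigma>0$ and trivially if $\sigma=0$. For smooth $\bv$ the field $\bv-dG\delta\bv$ is divergence-free, so it is annihilated by $\bF-B\bu\in\bH^{\sigma-1}(M)$. This means that
\[
\bF-B\bu=d\pi,\qquad\pi:=G\delta(\bF-B\bu)\in H^\sigma_*(M).
\]
So the bounded operator ${\mathcal B}_\sigma$ is bijective, and hence an isomorphism.

Finally, the expression
\[
\big\langle{\mathcal B}_\sigma(\bu,\pi),(\bv,p)\big\rangle=\fb(\bu,\bv)+\langle\pi,\delta\bv\rangle+\langle\delta\bu,p\rangle
\]
is symmetric in the two pairs. Therefore ${\mathcal B}_{-\sigma}$ is the transpose of ${\mathcal B}_\sigma$, and is an isomorphism too.
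\end{proof}

\subsection{Well-posedness of problem \eqref{LP}}

\begin{thm}\label{linear}
Let $m\ge2$, $s\in(0,1)$, $\mu>0$, and let Assumption $\ref{A}$ hold. Then, for all data in ${\mathcal Y}_s$, problem \eqref{LP} has exactly one solution in ${\mathcal X}_s$. The solution operator ${\mathcal S}:{\mathcal Y}_s\to{\mathcal X}_s$ is linear and bounded.
\end{thm}

\begin{proof}
Put $\bz:=\gamma^{-1}{\bf h}\in\bH^{1+\sigma}(M)$. The first transmission condition holds if and only if
\begin{equation}\label{glue}
\bu_+=\bu|_{\Omega_+},\qquad\bu_-=(\mu\bu-\bz)|_{\Omega_-}
\end{equation}
for some, necessarily unique, $\bu\in\bH^{1+\sigma}(M)$. Sufficiency is clear. For necessity, extend $\bu_+$ to ${\bf U}\in\bH^{1+\sigma}(M)$. The field $\mu^{-1}(\bu_-+\bz)-{\bf U}$ on $\Omega_-$ has zero trace, and by (S2) we obtain $\bu$ by adding its zero extension to ${\bf U}$. Likewise, by (S3) and \eqref{chi}, the pressures $\pi_\pm$ are the restrictions of a unique $\pi\in H^\sigma(M)$, namely $\pi=\tE_+\pi_++\tE_-\pi_-$.

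The two momentum equations and the second transmission condition together are equivalent to
\[
\langle{\bf R}_++{\bf R}_-,\bw\rangle=\langle{\bf r}-{\mathcal P}\gamma_+\bu_+,\gamma\bw\rangle_\pO,\quad\forall\ \bw\in\bH^{1-\sigma}(M).
\]
Indeed, test fields supported in $\Omega_\pm$ give the momentum equations. Once these hold, \eqref{Green} and the surjectivity of $\gamma$ show that the identity is the transmission condition.

We now insert \eqref{glue} into this identity and into the equations $\delta\bu_\pm=0$. Problem \eqref{LP} becomes the equivalent system
\begin{equation}\label{global}
B\bu+d\pi=\tf_++\tf_-+\gamma^*{\bf r}+2\Def^*(\chi_-\Def\bz),\qquad\delta\bu=\mu^{-1}\chi_-\delta\bz
\end{equation}
on $M$, where $\langle\gamma^*{\bf r},\bw\rangle=\langle{\bf r},\gamma\bw\rangle_\pO$. By the divergence theorem and density, $\langle\chi_-\delta\bz,1\rangle=\langle{\bf h},\nu\rangle_\pO=0$. Hence the right hand sides of \eqref{global} define a bounded linear map from ${\mathcal Y}_s$ to $\bH^{\sigma-1}(M)\times H^\sigma_*(M)$. By Lemma \ref{iso}, system \eqref{global} has a unique solution with $\pi\in H_*^\sigma(M)$, and it depends linearly and boundedly on the data. All other solutions arise by adding a constant to $\pi$. Exactly one constant, $-\langle\chi_+\pi,1\rangle/{\rm Vol}(\Omega_+)$, gives the normalization required in ${\mathcal X}_s$, and it is a bounded linear functional of $\pi$.
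\end{proof}

\section{The transmission problem for the Navier-Stokes and Darcy-Forchheimer-Brinkman systems}

\subsection{Formulation of the problem and the nonlinear terms}

Let $m\in\{2,3\}$ and $k,\beta\in\R$. Put $(k_+,\beta_+)=(k,\beta)$ and $(k_-,\beta_-)=(0,1)$. Let $E_\pm:\bH^{1+\sigma}(\Omega_\pm)\to\bH^{1+\sigma}(M)$ be bounded linear extension operators. As in \cite[Section 5.1]{KMW}, the term $k_\pm|\bv|\bv+\beta_\pm\nabla_\bv\bv$ is extended from $\Omega_\pm$ to $M$ by applying $\tE_\pm$ to $|\bv|$ and $\nabla\bv$, and $E_\pm$ to the remaining factor. That is, for $\bv\in\bH^{1+\sigma}(\Omega_\pm)$ and $\bw\in\bH^{1-\sigma}(M)$,
\begin{equation}\label{I}
\langle{\mathcal I}_\pm(\bv),\bw\rangle:=k_\pm\langle|\bv|\bv,\bw\rangle_{\Omega_\pm}+\beta_\pm\langle\tE_\pm\nabla\bv,\bw\otimes E_\pm\bv\rangle,
\end{equation}
where $E_\pm\bv$ is contracted with the index of differentiation. By \eqref{chi}, the choice of $E_\pm$ does not matter. The transmission problem for \eqref{DFB} and \eqref{NS} is
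\begin{equation}\label{NP}
\left\{\begin{array}{ll}
({\bf L}+V_\pm)\bu_\pm+d\pi_\pm=\big(\tf_\pm-{\mathcal I}_\pm(\bu_\pm)\big)|_{\Omega_\pm},\quad\delta\bu_\pm=0&\mbox{in }\Omega_\pm,\\
\mu\gamma_+\bu_+-\gamma_-\bu_-={\bf h}&\mbox{on }\pO,\\
{\bf t}^+\big(\bu_+,\pi_+;\tf_+-{\mathcal I}_+(\bu_+)\big)-{\bf t}^-\big(\bu_-,\pi_-;\tf_--{\mathcal I}_-(\bu_-)\big)&\\
\hspace{12em}{}+{\mathcal P}\gamma_+\bu_+={\bf r}&\mbox{on }\pO.
\end{array}\right.
\end{equation}
For $U=(\bu_+,\bu_-)$ in ${\mathcal U}_s:=\bH^{s+\frac12}(\Omega_+)\times\bH^{s+\frac12}(\Omega_-)$ we write
\[
{\mathcal I}(U):=\big({\mathcal I}_+(\bu_+),{\mathcal I}_-(\bu_-),{\bf 0},{\bf 0}\big).
\]

\begin{lem}\label{nonlin}
The operator ${\mathcal I}$ maps ${\mathcal U}_s$ to ${\mathcal Y}_s$, satisfies ${\mathcal I}(0)=0$, and for some $C_1=C_1(\Omega_\pm,s,k,\beta)>0$,
\[
\|{\mathcal I}(U)-{\mathcal I}(U')\|_{{\mathcal Y}_s}\le C_1\big(\|U\|_{{\mathcal U}_s}+\|U'\|_{{\mathcal U}_s}\big)\|U-U'\|_{{\mathcal U}_s}.
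\]
\end{lem}

\begin{proof}
Since $m\le3$, we have $H^{1\pm\sigma}\subset H^{\frac12}\subset L^3$. The first term in \eqref{I} is therefore controlled by H\"older's inequality and the bound $\big||\bv|\bv-|\bv'|\bv'\big|\le(|\bv|+|\bv'|)|\bv-\bv'|$. The second term comes from a trilinear form which, by (S3) and Lemma \ref{product}, satisfies
\[
|\langle\tE_\pm\nabla\bv,\bw\otimes E_\pm\bv'\rangle|\le C\|\bv\|_{\bH^{1+\sigma}(\Omega_\pm)}\|\bv'\|_{\bH^{1+\sigma}(\Omega_\pm)}\|\bw\|_{1-\sigma}.
\]
This proves the estimate in the norm of $\bH^{\sigma-1}(M)$. By \eqref{I}, ${\mathcal I}_\pm(\bv)$ is supported in $\overline\Omega_\pm$.
\end{proof}

\subsection{Existence and uniqueness for problem \eqref{NP}}

The following result contains \cite[Theorem 5.2]{KMW}.

\begin{thm}\label{main}
Let $m\in\{2,3\}$, $s\in(0,1)$, $\mu>0$, $k,\beta\in\R$, and let Assumption $\ref{A}$ hold. There are $\zeta,\eta>0$, depending only on $\Omega_\pm$, ${\mathcal P}$, $V$, $s$, $k$, $\beta$, $\mu$, such that for every $Y=(\tf_+,\tf_-,{\bf h},{\bf r})\in{\mathcal Y}_s$ with $\|Y\|_{{\mathcal Y}_s}\le\zeta$, problem \eqref{NP} has exactly one solution $Z=((\bu_+,\pi_+),(\bu_-,\pi_-))\in{\mathcal X}_s$ with $\|(\bu_+,\bu_-)\|_{{\mathcal U}_s}\le\eta$. This solution is a Lipschitz continuous function of $Y$, and
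\[
\|Z\|_{{\mathcal X}_s}\le C\|Y\|_{{\mathcal Y}_s},
\]
where $C$ depends only on $\Omega_\pm$, ${\mathcal P}$, $V$, $s$, $\mu$.
\end{thm}

\begin{proof}
Let $C_*$ be the norm of the operator ${\mathcal S}$ of Theorem \ref{linear}, and put
\[
\eta:=\frac1{4C_1C_*},\qquad\zeta:=\frac{3\eta}{4C_*}.
\]
By that theorem, an element $Z\in{\mathcal X}_s$ with velocity part $U$ solves \eqref{NP} if and only if $Z={\mathcal S}(Y-{\mathcal I}(U))$. Thus solutions correspond bijectively to the fixed points of the map $\Phi$ that sends $U\in{\mathcal U}_s$ to the velocity part of ${\mathcal S}(Y-{\mathcal I}(U))$. If $U,U'$ lie in the closed ball of radius $\eta$ about $0$, Lemma \ref{nonlin} gives
\begin{gather*}
\|\Phi(U)\|_{{\mathcal U}_s}\le C_*\zeta+C_*C_1\eta^2=\eta,\\
\|\Phi(U)-\Phi(U')\|_{{\mathcal U}_s}\le2C_*C_1\eta\|U-U'\|_{{\mathcal U}_s}=\tfrac12\|U-U'\|_{{\mathcal U}_s}.
\end{gather*}
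By the contraction principle, $\Phi$ has exactly one fixed point in this ball. For the solutions $Z,Z'$ with data $Y,Y'$, the same estimates yield
\begin{gather*}
\|Z\|_{{\mathcal X}_s}\le C_*\|Y\|_{{\mathcal Y}_s}+\tfrac14\|Z\|_{{\mathcal X}_s},\\
\|Z-Z'\|_{{\mathcal X}_s}\le C_*\|Y-Y'\|_{{\mathcal Y}_s}+\tfrac12\|Z-Z'\|_{{\mathcal X}_s}.
\end{gather*}
So we may take $C=\frac43C_*$, and the Lipschitz constant is at most $2C_*$.
\end{proof}

\begin{rem}\label{sphere}\rm
If ${\mathcal P}$ is uniformly positive, as in \cite{KMW}, then Assumption \ref{A} places no restriction on $M$. Indeed, let $\bw$ be a Killing field with $\gamma\bw={\bf 0}$. By (S2), the fields $\chi_\pm\bw$ belong to $\bH^1(M)$. They are Killing fields, since $\pO$ has measure zero, and each vanishes on a non-empty open set. On a connected manifold a Killing field is determined by its value and covariant derivative at one point, so $\bw={\bf 0}$. In particular, Theorem \ref{main} applies to the round sphere $S^2$, which the hypotheses of \cite{KMW} exclude.
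\end{rem}

\appendix
\section{A multiplication property of Sobolev spaces}

For completeness we prove the case of the classical multiplication theorem used in Lemma \ref{nonlin}.

\begin{lem}\label{product}
If $m\le3$ and $|\sigma|<\frac12$, then $\|fh\|_{-\sigma}\le C\|f\|_{1+\sigma}\|h\|_{1-\sigma}$.
\end{lem}

\begin{proof}
Let $\theta=|\sigma|$. By symmetry and localization it suffices to show that $\|fh\|_\theta\le C\|f\|_{1+\theta}\|h\|_{1-\theta}$ on $\R^m$. Replacing $\hat f$ and $\hat h$ by their moduli does not change the right hand side and does not decrease the left hand side, so we assume $\hat f,\hat h\ge0$. Let $\Lambda$ be the Fourier multiplier with the subadditive symbol $(1+|\xi|^2)^{\theta/2}$. Then
\[
\|fh\|_\theta\le\|(\Lambda f)h\|_0+\|f\,\Lambda h\|_0 .
\]
If $p,q>0$ and $p+q>\frac m2$, the Sobolev embeddings $H^p\subset L^{2(p+q)/q}$ and $H^q\subset L^{2(p+q)/p}$ and H\"older's inequality show that multiplication is bounded from $H^p\times H^q$ to $L^2$. Apply this to the two terms, with $(p,q)=(1,1-\theta)$ and $(p,q)=(1+\theta,1-2\theta)$. In both cases $p+q=2-\theta>\frac32$.
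\end{proof}

\begin{thebibliography}{99}

\bibitem{ANS} H. Antil, R.H. Nochetto, P. Sodr\'e, {\it The Stokes problem with Navier slip boundary condition: Minimal fractional Sobolev regularity of the domain}. arXiv:1512.07936.

\bibitem{BLN} J.P. Borthagaray, W. Li, R.H. Nochetto, {\it Quasi-linear fractional-order operators in Lipschitz domains}. arXiv:2305.17818.

\bibitem{Co} M. Costabel, {\it Boundary integral operators on Lipschitz domains: Elementary results}. SIAM J. Math. Anal. {\bf 19} (1988), 613--626.

\bibitem{DM} M. Dindo\v s, M. Mitrea, {\it The stationary Navier-Stokes system in nonsmooth manifolds: The Poisson problem in Lipschitz and $C^1$ domains}. Arch. Ration. Mech. Anal. {\bf 174} (2004), 1--47.

\bibitem{EFK} C. Ebmeyer, J. Frehse, M. Kassmann, {\it Boundary regularity for nonlinear elliptic systems: Applications to the transmission problem}. In: Geometric Analysis and Nonlinear Partial Differential Equations, Springer, Berlin, 2003, 505--517.

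\bibitem{FKV} E. Fabes, C. Kenig, G. Verchota, {\it The Dirichlet problem for the Stokes system on Lipschitz domains}. Duke Math. J. {\bf 57} (1988), 769--793.

\bibitem{JW} A. Jonsson, H. Wallin, {\it Function Spaces on Subsets of $\R^n$}. Math. Reports {\bf 2}, Harwood, 1984.

\bibitem{Ka} T. Kato, {\it Fractional powers of dissipative operators}. J. Math. Soc. Japan {\bf 13} (1961), 246--274.

\bibitem{Kn} D. Knees, {\it On the regularity of weak solutions of quasi-linear elliptic transmission problems on polyhedral domains}. Z. Anal. Anwend. {\bf 23} (2004), 509--546.

\bibitem{KMW} M. Kohr, S.E. Mikhailov, W.L. Wendland, {\it Transmission problems for the Navier-Stokes and Darcy-Forchheimer-Brinkman systems in Lipschitz domains on compact Riemannian manifolds}. J. Math. Fluid Mech. {\bf 19} (2017), 203--238; arXiv:1601.01959.

\bibitem{KMW2} M. Kohr, S.E. Mikhailov, W.L. Wendland, {\it Non-homogeneous Dirichlet-transmission problems for the anisotropic Stokes and Navier-Stokes systems in Lipschitz domains with transversal interfaces}. arXiv:2104.07124.

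\bibitem{KW1} M. Kohr, W.L. Wendland, {\it Variational approach for the Stokes and Navier-Stokes systems with nonsmooth coefficients in Lipschitz domains on compact Riemannian manifolds}. Calc. Var. Partial Differential Equations {\bf 57} (2018), Art. 165.

\bibitem{KW2} M. Kohr, W.L. Wendland, {\it Boundary value problems for the Brinkman system with $L^\infty$ coefficients in Lipschitz domains on compact Riemannian manifolds. A variational approach}. J. Math. Pures Appl. {\bf 131} (2019), 17--63.

\bibitem{Ma} A. Marchaud, {\it Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles}. J. Math. Pures Appl. {\bf 6} (1927), 337--425.

\bibitem{Mi} S.E. Mikhailov, {\it Traces, extensions and co-normal derivatives for elliptic systems on Lipschitz domains}. J. Math. Anal. Appl. {\bf 378} (2011), 324--342.

\bibitem{MT} M. Mitrea, M. Taylor, {\it Navier-Stokes equations on Lipschitz domains in Riemannian manifolds}. Math. Ann. {\bf 321} (2001), 955--987.

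\bibitem{MW} M. Mitrea, M. Wright, {\it Boundary value problems for the Stokes system in arbitrary Lipschitz domains}. Ast\'erisque {\bf 344} (2012).

\bibitem{Sa} G. Savar\'e, {\it Regularity results for elliptic equations in Lipschitz domains}. J. Funct. Anal. {\bf 152} (1998), 176--201.

\end{thebibliography}

\end{document}
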